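# Optimal laser-qubit addressing beyond the paraxial approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tightly focused addressing beam couples a qubit to its motion through the curvature of the Rabi frequency and through non-paraxial Stark-shift gradients. We show how far these errors can be reduced for the $^2S_{1/2}\to{}^2D_{5/2}$ qubit of $^{40}$Ca$^+$. For any numerical aperture NA, we construct exact Maxwell beams that have no electric field on the entire trap axis and drive only $\Delta m=+1$ transitions there. Stark shifts, leakage and the optical Magnus displacement then vanish identically along the ion string. For ion spacing $d$ and thermal width $\sigma$, the gate error from axial motion and crosstalk together is $O[(\sigma/d)^{2N}]$, where $N=\lfloor 2\,\mathrm{NA}\,d/\lambda\rfloor$. For a resonant rectangular pulse on a periodic array, this exponent is optimal, and we find the optimal prefactor. At $\mathrm{NA}=0.6$, $d=4\,\mu$m and $\bar n=20$, the axial error falls from $6\times10^{-4}$ for a Gaussian tweezer to below $10^{-10}$ at the same gate time.

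## I. Introduction

Individual control of trapped ions and atoms requires beams that are narrow compared with the qubit spacing. A narrow beam makes the Rabi frequency depend on position, so thermal motion reduces the gate fidelity [2,3]. Its longitudinal field also displaces the couplings to different Zeeman levels by different amounts. This optical Magnus effect [4] was recently observed with a single ion [5].

Gallagher et al. [1] calculated the resulting gate errors in $^{40}$Ca$^+$. They found a Stark-shift gradient at the peak of the Rabi frequency and an infidelity of fourth order in the width of the wave packet. They noted that non-paraxial errors are hard to compensate because they belong to the light field itself.

Partial remedies are known:

- Flat-top beams reduce the curvature [6,7].
- Interference can place a zero of the field on neighbouring qubits [8–10].
- The dipole Stark shift vanishes in a vortex core or at a standing-wave node [11,12].
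- Shaped pulses suppress motional errors in the time domain [3,13].

To our knowledge, no beam has been proposed that removes the non-paraxial couplings along a whole ion string. Nor has the smallest addressing error allowed by a given objective been determined.

Here we solve both problems. We first show that any band-limited Rabi profile can be placed on the trap axis with no other coupling. We then optimize the profile, starting from the derivative-sampling kernels of Linden and Abramson [14], and prove a matching lower bound. Finally, we treat radial motion and two-qubit gates. All numbers are evaluations of the formulas derived below.

## II. Results

We use the geometry of Ref. [1]. The ions have equilibrium positions $x_j$ on the $x$ axis, with the target at $x_0=0$. The optical axis is $z$ and the magnetic field is along $y$. The qubit states are $|0\rangle=S_{1/2}(m=1/2)$ and $|1\rangle=D_{5/2}(m=3/2)$. Keeping all eight Zeeman levels, in the rotating-wave approximation and with $\hbar=1$,

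$$H=H_{\rm mot}+\sum_j\left(H_Z+H_{E2}+H_\alpha\right)_j .\tag{1}$$

The quadrupole coupling $H_{E2}$ is linear in $\Gamma_{ab}=\partial_aE_b+\partial_bE_a$. The off-resonant dipole term $H_\alpha$ is quadratic in $\mathbf E$.

As in the single-qubit analysis of Ref. [1], we first consider axial motion only. It is harmonic and thermal, with any number of modes. The displacement $\xi_j$ of ion $j$ is then Gaussian, with variance $\sigma_j^2$. For one mode of frequency $\omega$, $\sigma^2=l_{\rm ho}^2(2\bar n+1)$.

By a *beam* we mean a monochromatic Maxwell field of finite power whose plane waves satisfy $k_x^2+k_y^2\le(k\,\mathrm{NA})^2$, with $k=2\pi/\lambda$ and $\mathrm{NA}<1$. It may enter through one objective or through two opposing ones.

**Result 1 (dark-axis beams).** *Let $f(x)$ be square integrable, with spatial frequencies in $[-K,K]$ and $K<k\,\mathrm{NA}$. For any constant $G\neq0$, there is a beam through a single objective such that, on the whole $x$ axis,*

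$$\mathbf E=0,\qquad \Gamma_{yz}=Gf(x),\qquad \Gamma_{xy}=iGf(x),\tag{2}$$

*and the other independent components of $\Gamma$ vanish.*

For this beam $H_\alpha=0$, and $H_{E2}$ drives only $\Delta m=+1$. The qubit subspace is exactly closed, and on resonance Eq. (1) becomes

$$H=H_{\rm mot}+\Omega\sum_j\left[f(x_j+\xi_j)\,|1\rangle\langle0|_j+{\rm h.c.}\right],\tag{3}$$

with $\Omega\propto G$. No Zeeman level has been eliminated perturbatively, so Eq. (3) holds for any ratio of $\Omega$ to the Zeeman splitting.

### A. Single-qubit errors

The ideal gate is $e^{-i\theta X_0}$ with $\theta=\Omega t_g$, where $X_j,Y_j,Z_j$ are Pauli operators and $0<\theta<\pi$. Ref. [1] uses $\theta=\pi/2$.

We define the error as $\mathcal E=\frac23(1-F_e)$, where $F_e$ is the entanglement fidelity of the whole register. For one ion this is the average infidelity $1-\bar F$ of Ref. [1]. For several ions it also includes all crosstalk.

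In the Methods we show, without any expansion, that Eq. (3) gives

$$\mathcal E\le\tfrac23\theta^2R,\qquad R=\sum_j\left\langle|f(x_j+\xi_j)-\delta_{j0}|^2\right\rangle .\tag{4}$$

The profile should therefore be flat at the target and have high-order zeros at all other ions. The aperture limits the attainable order. For minimum spacing $d$, write

$$2\,\mathrm{NA}\,d/\lambda=N+\nu,\tag{5}$$

where $N\ge1$ is an integer. We assume the generic case $0<\nu<1$ and define

$$I_N(\nu)=\int_{|\tau|<(1-\nu)/2}\ \prod_{m=0}^{N-1}\Big(\tau+m-\frac{N-1}{2}\Big)^2d\tau .\tag{6}$$

**Result 2 (achievable error).** *For any string with spacings at least $d$ and widths $\sigma_j\le\sigma\le d$, there is a beam for which*

$$\mathcal E\le C\,\theta^2(\sigma/d)^{2N}.\tag{7}$$

*The constant $C$ depends only on $N$ and $\nu$. It is independent of the number of ions, the mode spectrum and the gate speed.*

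*For $x_j=jd$ and a common width $\sigma$, one may take*

$$f_N(x)=\Big(\frac{\sin u}{u}\Big)^NT_N(u),\qquad u=\frac{\pi x}{d},\tag{8}$$

*where $T_N$ is the Taylor polynomial of $(u/\sin u)^N$ through order $N-1$. At every temperature this profile gives*

$$\mathcal E\le\frac23\theta^2\,\frac{(2N-1)!!\,I_N(0)}{(N!)^2}\Big(\frac{2\pi\sigma}{d}\Big)^{2N}.\tag{9}$$

#### 1. Diffraction limit

To compare with all other beams, consider an infinite array $x_j=jd$ with the same correlation function $\langle\xi_j(t)\xi_j(0)\rangle=\sigma^2\gamma(t)$ at each site. Motion during the gate enters through

$$W_r=\frac1{t_g^2}\int_0^{t_g}\!\!\int_0^{t_g}\gamma(t-t')^r\,dt\,dt' .\tag{10}$$

For one mode, $\gamma(t)=[(\bar n+1)e^{-i\omega t}+\bar ne^{i\omega t}]/(2\bar n+1)$.

Each $W_r$ is an average of squared sinc functions. It therefore lies in $[0,1]$ and tends to 1 for fast gates. We assume $W_r>0$ for $r\le N$. For one mode, this holds whenever $\bar n>0$ and $\omega t_g\notin2\pi\mathbb Z$.

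Let $\mathcal E_2$ be the error to second order in the difference between Eq. (1) and the ideal Hamiltonian. Ref. [1] also works to second order in the error terms, but $\mathcal E_2$ retains the processes that change the Fock state.

**Result 3 (optimal error).** *For a rectangular pulse at the bare qubit resonance, the infimum over all beams is*

$$\inf\mathcal E_2=\frac23\theta^2\,W_N\,\frac{I_N(\nu)}{N!}\Big(\frac{2\pi\sigma}{d}\Big)^{2N}\left[1+O(\sigma^2/d^2)\right]\tag{11}$$

*as $\sigma/d\to0$ at fixed $W_r$. Dark-axis beams approach this infimum.*

The lower bound places no restriction on power or polarization. In the Supplemental Material we show, for independent traps in the two-level model, that the exponent $2N$ is also optimal beyond perturbation theory.

#### 2. Comparison with a Gaussian tweezer

Take an ion at the Rabi peak of a Gaussian beam with waist $w_0$ and Stark gradient $\delta^{(1)}$. We set $\theta=\pi/2$, compensate the timing and omit the small Stark curvature. Then

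$$\mathcal E_2=\frac{\pi^2}{3}W_2\frac{\sigma^4}{w_0^4}+\frac83\big(\delta^{(1)}\sigma\big)^2\,\frac{\omega^2+4\Omega^2}{(\omega^2-4\Omega^2)^2}\cos^2\frac{\pi\omega}{4\Omega}.\tag{12}$$

The Fock-state-conserving part of the first term is $\frac{2\pi^2}{3}\bar n(\bar n+1)(l_{\rm ho}/w_0)^4$. This is the compensated curvature error of Ref. [1].

The second term is absent from their analytic model. It is quadratic in $\zeta=\delta^{(1)}l_{\rm ho}/\omega$, so the $\zeta^4$ law of Ref. [1] underestimates the non-paraxial error. Their parameters are $\omega=2\pi\times0.5$ MHz, $l_{\rm ho}=16$ nm, $\Omega=2\pi\times1$ MHz and $\delta^{(1)}=2\pi\times20$ Hz/nm. At $\bar n=0$ the second term is $7\times10^{-8}$, whereas the $\zeta^4$ term is $1\times10^{-12}$.

We now take $\lambda=729$ nm and $\mathrm{NA}=0.6$, which transmits about 99.9% of their $w_0=\lambda$ beam. We take $d=4\,\mu$m, the central spacing of their ten-ion chain [15]. Then $N=6$, $\nu=0.584$, and

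$$f_6=\Big(\frac{\sin u}{u}\Big)^6\Big(1+u^2+\frac{8}{15}u^4\Big).\tag{13}$$

Since $I_6(0)=6.317$, Eq. (9) reads $\mathcal E\le0.21\,(2\pi\sigma/d)^{12}$. At the optimum of Eq. (11), the coefficient becomes $0.010\,W_6$.

| $\bar n$ | $\sigma$ | Gaussian, $w_0=\lambda$: compensated curvature error, target only | Profile (13): upper bound, whole equally spaced register |
|---|---|---|---|
| 1 | 28 nm | $3\times10^{-6}$ | $1\times10^{-17}$ |
| 20 | 102 nm | $6\times10^{-4}$ | $7\times10^{-11}$ |
| 100 | 227 nm | $1.5\times10^{-2}$ | $9\times10^{-7}$ |

Widening the Gaussian does not close this gap. It adds a crosstalk error of about $(\pi^2/3)e^{-2d^2/w_0^2}$. At $\bar n=20$, the best compromise is $w_0\approx1.5\,\mu$m, with an error of $4\times10^{-5}$.

### B. Radial motion

With two opposing objectives, Eq. (2) can be realized by a standing wave. For $N\ge2$, this beam has no coupling linear in any of the three displacements, either on the qubit transition or to another Zeeman level. For a given finite string with radial width $\sigma_\perp$, the three-dimensional eight-level model gives

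$$\mathcal E=O\big[(k\sigma_\perp)^4\big]+O\big[(\sigma/d)^{2N}\big].\tag{14}$$

A running Gaussian beam, by contrast, generically has a recoil error of order $(k\sigma_\perp)^2$.

The first term of Eq. (14) is of the order of the usual radial Debye–Waller error. The Helmholtz equation prevents a nonzero Rabi frequency from being flat in all three directions. For our example with $kl_\perp=0.056$, where $l_\perp$ is the radial ground-state width, the thermal part of this error is about $9\times10^{-6}\,\bar n_\perp(\bar n_\perp+1)$.

### C. Two-qubit errors

Dark-axis beams can be superposed. Parallel single-qubit gates are therefore also described by Eq. (3), with an error of order $\sigma^{2N}$. The Stark-induced $Z_iZ_j$ coupling of Ref. [1] is absent.

A Mølmer–Sørensen gate needs a radial force. If $\mathbf E$ is our standing-wave beam, then $\partial_z\mathbf E/k$ is a beam through the same aperture. Its qubit coupling is linear in $z$, as in the standing-wave gate of Ref. [16].

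Address two ions with such beams, using any bounded amplitude modulation. There is then a Hamiltonian $H_{\rm ref}(t)$, in which the light couples to neither the axial modes nor the spectator ions, such that

$$\|(U-U_{\rm ref})\Psi\|\le C'\int_0^{t_g}dt\sum_j\big\langle\rho_j^{2N-2}\big\rangle^{1/2}_{\rm ref}.\tag{15}$$

Here $\rho_j$ is the distance of ion $j$ from equilibrium, and $C'$ depends only on the beams and their peak amplitudes.

The axial contribution to Eq. (15) is $O(\sigma^{N-1})$, compared with $O(\sigma)$ for a Gaussian tweezer. For $N\ge3$, every axial gradient vanishes at the equilibrium positions. This removes the resonantly enhanced axial interaction of Ref. [1], which is proportional to $(\delta^{(1)})^2$. The purely radial errors contained in $H_{\rm ref}$ remain.

## III. Discussion

The axial Stark gradient of a tight focus can be removed exactly by shaping the beam. What remains is a competition between flatness at the target and darkness at its neighbours, which Eq. (11) settles. Each increase of $\lambda/(2\,\mathrm{NA})$ in the spacing gains two further powers of $\sigma$. The construction applies unchanged to the corresponding qubits in Sr$^+$ and Ba$^+$. The lower bound uses only the bandwidth of the Rabi frequency, so it also covers single-photon addressing of neutral atoms.

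The costs are optical power and control of the amplitude, phase and polarization in the pupil. For Eq. (13), our two-objective beam needs about 33 times the power of the $w_0=\lambda$ Gaussian. This is roughly 0.3 mW in place of 10 µW. Our one-objective beam needs several thousand times the Gaussian power. We have not minimized either figure, and both diverge as $K\to k\,\mathrm{NA}$.

The table describes ideal optics and axial motion only. A relative field error $\epsilon$ at an ion contributes an error of order $\epsilon^2$. In an experiment, aberrations, radial motion and spontaneous decay would mask the smallest entries. The practical gain is that the axial modes can be hot without limiting the gate.

Equation (11) concerns resonant rectangular pulses on an infinite array. It does not constrain composite pulses or frequency-selective addressing, and these can be combined with the beams given here.

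## IV. Methods

### A. Construction of the beam

Fields have time dependence $e^{-ickt}$. Write $\beta=k_z$ and $\kappa=\sqrt{k^2-\beta^2}$, and restrict $\beta$ to the annulus $K<\kappa<k\,\mathrm{NA}$. For a profile $h$ of bandwidth $K$, define

$$S_\beta[h](x,y)=\int\frac{dp}{2\pi}\,\hat h(p)\,e^{ipx}\,\frac{\sin sy}{s},\qquad s=\sqrt{\kappa^2-p^2}.\tag{16}$$

This function is odd in $y$ and satisfies $\partial_yS_\beta[h]=h(x)$ at $y=0$. For bounded weights $a$ and $b$, let

$$\Phi_a=\int a(\beta)S_\beta[h]\,e^{i\beta z}d\beta,\qquad\Phi_b=\int b(\beta)S_\beta[f]\,e^{i\beta z}d\beta .$$

Both potentials consist of plane waves $(p,\pm s,\beta)$ of wavenumber $k$ inside the aperture. Hence

$$\begin{aligned}\mathbf E&=\nabla\times\nabla\times(\hat{\mathbf z}\Phi_a)+\nabla\times(\hat{\mathbf y}\Phi_b)\\&=\big(\partial_x\partial_z\Phi_a-\partial_z\Phi_b,\ \ \partial_y\partial_z\Phi_a,\ \ (\partial_z^2+k^2)\Phi_a+\partial_x\Phi_b\big)\end{aligned}\tag{17}$$

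is divergence free and solves the Helmholtz equation. It is therefore an exact Maxwell field. Its power is finite by Eq. (S1).

On the $x$ axis, only terms with an odd number of $y$ derivatives survive. Define the moments $a_n=\int(i\beta)^na\,d\beta$ and $b_n=\int(i\beta)^nb\,d\beta$. The only components that can be nonzero on the axis are

$$E_y=a_1h,\qquad\Gamma_{xy}=2a_1h'-b_1f,\qquad\Gamma_{yz}=(2a_2+k^2a_0)h+b_0f'.\tag{18}$$

The derivative terms produce the Magnus displacement. We choose

$$a_1=0,\qquad 2a_2+k^2a_0=G,\qquad b_1=-iG,\qquad h=f-\frac{b_0}{G}f'.\tag{19}$$

Such weights exist on any interval of positive $\beta$, because $\beta$ and $k^2-2\beta^2$ are linearly independent there. Substituting in Eq. (18) gives Eq. (2).

In terms of the electron coordinate $\mathbf r$, the absorption operator is proportional to $r_ar_b\Gamma_{ab}=2Gf\,r_y(r_z+ir_x)$. Since $(z,x,y)$ is a right-handed triad, this is the $q=+1$ rank-two tensor about the magnetic field. It couples $|0\rangle$ only to $|1\rangle$, and its adjoint couples $|1\rangle$ only to $|0\rangle$. This proves Result 1 and Eq. (3).

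With two objectives there is a simpler choice. Let $\chi\ge0$ be a bounded weight with unit integral, supported on the allowed positive $\beta$ and away from $k/\sqrt2$. Then

$$a(\pm\beta)=\frac{G\chi(\beta)}{2(k^2-2\beta^2)},\qquad b(\pm\beta)=\mp\frac{G\chi(\beta)}{2\beta}\tag{20}$$

satisfies Eq. (19), with $b_0=0$ and $h=f$.

### B. Single-qubit infidelity

Let $|\Phi\rangle$ be a maximally entangled state of the qubits with a reference register, and let $\Pi=|\Phi\rangle\langle\Phi|$. Let $\Psi$ be the product of $|\Phi\rangle$ with a purification of the thermal motion. On the qubit subspace, the ideal Hamiltonian is $H_{\rm id}=H_{\rm mot}+\Omega X_0$. The other levels keep their Zeeman energies.

Write $V=H-H_{\rm id}$. Since $(1-\Pi)\Psi=0$, Duhamel's formula gives

$$\sqrt{1-F_e}=\|(1-\Pi)U_{\rm id}^\dagger U\Psi\|\le\|(U-U_{\rm id})\Psi\|\le\int_0^{t_g}\|VU_{\rm id}(t)\Psi\|\,dt.\tag{21}$$

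Under $U_{\rm id}(t)$ the motion stays thermal and the qubits stay maximally entangled with the reference. Distinct Pauli operators map a maximally entangled state to orthonormal vectors. For Eq. (3), all cross terms therefore vanish and $\|VU_{\rm id}(t)\Psi\|^2=\Omega^2R$. This proves Eq. (4).

The first term of the Dyson series defines the second-order error, as in filter-function theory [17]:

$$\mathcal E_2=\frac23\Big\|(1-\Pi)\int_0^{t_g}U_{\rm id}^\dagger(t)VU_{\rm id}(t)\,dt\,\Psi\Big\|^2.\tag{22}$$

### C. Equally spaced arrays

Let $g=2\pi/d$. For $|\tau|<\frac12$ and $m\in\mathbb Z$, define

$$p_m=g\Big(\tau+m-\frac{N-1}{2}\Big).$$

At fixed $\tau$, these frequencies are indistinguishable on the lattice. For any square-integrable band-limited $h$ and any constant $c$, Parseval's theorem gives

$$\sum_j|h(jd)-c\,\delta_{j0}|^2=\int_{-1/2}^{1/2}\Big|\sum_m\frac{\hat h(p_m)}{d}-c\Big|^2d\tau .\tag{23}$$

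We also define the polynomial

$$Q(p)=\prod_{m=0}^{N-1}(p-p_m)=\sum_{r=0}^NQ_rp^r .$$

Note that $Q(0)^2$ is $g^{2N}$ times the integrand of Eq. (6).

The profile $f_N$ is square integrable and has bandwidth $Ng/2<k\,\mathrm{NA}$. Only the frequencies $p_0,\dots,p_{N-1}$ contribute to it. By construction,

$$f_N^{(r)}(jd)=\delta_{j0}\delta_{r0}\qquad(r<N).$$

Apply Eq. (23) to these derivatives. The coefficients $c_m=\hat f_N(p_m)/d$ then obey $\sum_mc_mp_m^r=\delta_{r0}$ for $r<N$. They are thus the Lagrange weights for interpolating from the points $p_m$ to $p=0$.

The Hermite–Genocchi form of the interpolation remainder, applied to $p\mapsto e^{ip\xi}$, gives

$$\Big|\sum_mc_me^{ip_m\xi}-1\Big|\le|Q(0)|\,\frac{|\xi|^N}{N!}.$$

Now apply Eq. (23) to $h(x)=f_N(x+\xi)$ and use $\langle\xi^{2N}\rangle=(2N-1)!!\,\sigma^{2N}$. Together with Eq. (4), this proves Eq. (9). Removing sites only reduces $R$, so the bound also holds for finite strings. Unequal spacings are treated in the Supplemental Material.

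### D. Optimal error

For an arbitrary beam, write the qubit coupling on the axis as $\Omega f(x)$. Since $f$ is linear in $\Gamma$, it is square integrable with bandwidth $k\,\mathrm{NA}$. The same holds for $v={\rm Re}\,f$.

The ideal evolution commutes with each $X_j$, and $H_\alpha$ does not connect $S$ to $D$. The component of the vector in Eq. (22) along $X_j|\Phi\rangle$ is therefore

$$\Omega\int_0^{t_g}\big[v(jd+\xi_j(t))-\delta_{j0}\big]\,dt .$$

Discarding all other components can only lower $\mathcal E_2$. For a dark-axis beam with real $f$, there are no other components.

In a thermal state,

$$\big\langle e^{-ip\xi(t)}e^{ip'\xi(t')}\big\rangle=e^{-\sigma^2(p^2+p'^2)/2}\,e^{\sigma^2pp'\gamma(t-t')}.$$

We expand the last exponential in powers of $\gamma$ and sum over sites using Eq. (23). This gives

$$\mathcal E_2\ge\frac23\theta^2\int_{-1/2}^{1/2}d\tau\sum_{r\ge0}\frac{W_r\sigma^{2r}}{r!}|\mu_r|^2,\qquad\mu_r=\sum_mc_mp_m^r-\delta_{r0},\tag{24}$$

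where now $c_m=\hat v(p_m)e^{-\sigma^2p_m^2/2}/d$. Equality holds for dark-axis beams with real $f$.

*Lower bound.* We have $k\,\mathrm{NA}=g(N+\nu)/2$. For $|\tau|<(1-\nu)/2$, only $p_0,\dots,p_{N-1}$ pass the aperture. The polynomial $Q$ vanishes at all of them, so for every beam

$$\sum_{r=0}^NQ_r\mu_r=-Q(0).$$

The Cauchy–Schwarz inequality then yields

$$\mathcal E_2\ge\frac23\theta^2\int_{|\tau|<(1-\nu)/2}Q(0)^2\Big[\sum_{r=0}^N\frac{r!\,Q_r^2}{W_r\sigma^{2r}}\Big]^{-1}d\tau .\tag{25}$$

This holds for every $\sigma$. Because $Q_N=1$, the bracket equals $N!\,W_N^{-1}\sigma^{-2N}[1+O(g^2\sigma^2)]$. This gives the lower bound in Eq. (11).

*Attainment.* Choose $K=g(N+\nu')/2$ with $0\le\nu'<\nu$. The interval $[-K,K]$ contains $N$ of the $p_m$ if $|\tau|<(1-\nu')/2$, and $N+1$ of them otherwise. Let $c_m$ be the Lagrange weights at $p=0$ for these nodes, and set

$$\hat f(p_m)=d\,c_m\,e^{\sigma^2p_m^2/2}.$$

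This spectrum is bounded, real and even. Hence $f$ is real, and Result 1 provides a beam with this profile.

For this beam $\mu_r=0$ when $r<N$. With $N+1$ nodes, $\mu_N=0$ as well. With $N$ nodes, $\mu_N=-Q(0)$ by the identity above.

The higher moments obey $|\mu_r|\le K^r\sum_m|c_m|$. They contribute $O[(g\sigma)^{2N+2}]$ to Eq. (24), uniformly in $\nu'$. The error is therefore given by Eq. (11) with $\nu'$ in place of $\nu$. Letting $\nu'\to\nu$ proves Result 3.

### E. Field away from the axis

For the weights in Eq. (20), write $S=S_\beta[f]$ and $D=k^2-2\beta^2$. Equation (17) becomes

$$\mathbf E=G\int d\beta\,\chi\begin{pmatrix}iS\cos\beta z-(\beta/D)\,\partial_xS\,\sin\beta z\\-(\beta/D)\,\partial_yS\,\sin\beta z\\(\kappa^2/D)\,S\cos\beta z-(i/\beta)\,\partial_xS\,\sin\beta z\end{pmatrix}.\tag{26}$$

Expanding the sine in Eq. (16) gives

$$S=\sum_{n\ge0}\frac{(-1)^ny^{2n+1}}{(2n+1)!}\,(\kappa^2+\partial_x^2)^nf(x).$$

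The profiles of Result 2 satisfy $f(x_j+\xi)=\delta_{j0}+O(\xi^N)$. In the series, every two powers of $\xi$ lost by differentiation are replaced by two powers of $y$. Near ion $j$, therefore,

$$S=\delta_{j0}\frac{\sin\kappa y}{\kappa}+O(\rho_j^{N+1}).$$

Each derivative of $S$ in Eq. (26) is multiplied by $\sin\beta z$. It follows that

$$\mathbf E=\delta_{j0}\mathbf E^{\rm ref}(y,z)+O(\rho_j^{N+1}),\qquad\Gamma=\delta_{j0}\Gamma^{\rm ref}(y,z)+O(\rho_j^N),\tag{27}$$

where $\mathbf E^{\rm ref}$ is Eq. (26) with $S=\sin(\kappa y)/\kappa$. All derivatives of both fields are bounded, so these estimates hold for arbitrary displacements.

Differentiation gives

$$\Gamma^{\rm ref}_{yz}=-i\Gamma^{\rm ref}_{xy}=G\int\chi\cos\kappa y\cos\beta z\,d\beta .\tag{28}$$

The other components vanish or contain the factor $\sin\kappa y\sin\beta z$. In addition, $|\mathbf E^{\rm ref}|^2=O(y^2+z^2)$. Acting on qubit states, the eight-level error Hamiltonian is thus bounded by a constant times $y_0^2+z_0^2+\sum_j\rho_j^N$. Equation (21) then gives Eq. (14).

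The quadratic part of Eq. (28) gives the thermal radial error quoted in the Results. For a narrow annulus it equals $\frac23\theta^2(\kappa^4+\beta^4)\,l_\perp^4\,\bar n_\perp(\bar n_\perp+1)$.

For the beam $\partial_z\mathbf E/k$, both remainders in Eq. (27) drop by one order. Define $H_{\rm ref}(t)$ by discarding them. Duhamel's formula then gives Eq. (15).

## References

1. L. P. H. Gallagher, M. Mazzanti, Z. E. D. Ackerman, A. Safavi-Naini, R. Gerritsma and R. J. C. Spreeuw, arXiv:2502.19345.
2. M. Cetina et al., arXiv:2007.06768.
3. M. Li et al., arXiv:2009.13681.
4. R. J. C. Spreeuw, Phys. Rev. Lett. **125**, 233201 (2020).
5. P. Leindecker et al., arXiv:2601.22981.
6. K. Gillen-Christandl, G. D. Gillen, M. J. Piotrowicz and M. Saffman, arXiv:1510.07708.
7. I. V. Iukhnovets et al., arXiv:2604.26580.
8. M. Saffman, arXiv:quant-ph/0310043.
9. C. Shen, Z.-X. Gong and L.-M. Duan, arXiv:1305.2798.
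10. J. Flannery et al., arXiv:2406.06775.
11. C. T. Schmiegelow et al., arXiv:1511.07206.
12. A. Ricci Vasquez et al., arXiv:2210.02597.
13. L. Van Damme, Z. Zhang, A. Devra, S. J. Glaser and A. Alberti, Quantum Sci. Technol. **10**, 035025 (2025).
14. D. A. Linden and N. M. Abramson, Inform. Control **3**, 26 (1960).
15. D. F. V. James, Appl. Phys. B **66**, 181 (1998).
16. S. Saner et al., Phys. Rev. Lett. **131**, 220601 (2023).
17. T. J. Green, J. Sastrawan, H. Uys and M. J. Biercuk, New J. Phys. **15**, 095004 (2013).
18. A. E. Ingham, Math. Z. **41**, 367 (1936).

## Supplemental Material

### S1. Unequal spacings

Set $d=1$. Choose $K_1>\pi$ and $\varepsilon>0$ such that $N(K_1+\varepsilon)<\pi(N+\nu)=k\,\mathrm{NA}$. All constants below depend only on $N$ and $\nu$.

Ingham's inequality [18] states that, for points separated by at least 1,

$$\int_{-K_1}^{K_1}\Big|\sum_jc_je^{ipx_j}\Big|^2dp\ge A\sum_j|c_j|^2,$$

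where $A>0$ depends only on $K_1$. Thus $e^{ipx_0}$ lies at distance at least $\sqrt A$ from the span of the other exponentials. By orthogonal projection, there is a function $\phi_0$ of bandwidth $K_1$ with $\phi_0(x_j)=\delta_{j0}$ and with $L^2$ norm bounded by a constant. Being band limited, $\phi_0$ and each of its derivatives are also bounded by constants.

Let $\phi=\phi_0\sin(\varepsilon x)/(\varepsilon x)$, and let $T$ be the Taylor polynomial of $\phi^{-N}$ at 0 through order $N-1$. Then $f=\phi^NT$ has bandwidth below $k\,\mathrm{NA}$ and satisfies $f(x_j+\xi)=\delta_{j0}+O(\xi^N)$.

Both $f$ and $xf$ are bounded and band limited. Hence $f$ is square integrable, and Bernstein's inequality gives $|f^{(N)}(x)|\le C_1/(1+|x|)$. By Taylor's theorem,

$$|f(x_j+\xi)-\delta_{j0}|\le C_1\frac{|\xi|^N(1+|\xi|)}{1+|x_j|}.$$

Label the ions in order, so that $|x_j|\ge|j|$. Squaring, averaging and summing over $j$ gives $R\le C_2\sigma^{2N}$ for $\sigma\le1$. With Eq. (4), this proves Eq. (7).

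### S2. Optimality of the exponent beyond second order

Consider independent single-mode traps at $x_j=jd$, in the two-level description

$$H=H_{\rm mot}+\sum_j\left[\Omega\,{\rm Re}f\,X_j+\Omega\,{\rm Im}f\,Y_j+\delta\,Z_j\right],$$

with $f$ and $\delta$ evaluated at $jd+\xi_j$. Here $f$ is the profile of any fixed beam. The Stark shift $\delta(x)$ is any smooth function with bounded derivatives that tends to zero at infinity. We let $l_{\rm ho}\to0$ at fixed $\omega$, $\bar n$ and $t_g$, and show that the exact error obeys $\liminf\mathcal E/\sigma^{2N}>0$.

If $f\equiv0$, the gate fails. Otherwise $f$ is a nonzero entire function with $|f(x+iy)|\le Ce^{k\mathrm{NA}|y|}$. Let $n(t)$ count its zeros of modulus at most $t$. Jensen's formula gives

$$\int_d^Ln(t)\,\frac{dt}{t}\le\frac{2(N+\nu)L}{d}+O(\log L).$$

Zeros of order at least $N+1$ at all but finitely many sites would make the left side at least $2(N+1)L/d-O(\log L)$, a contradiction. So $f$ vanishes to order at most $N$ at infinitely many sites.

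Choose one of these sites far enough away that $t_g\sqrt{\Omega^2|f|^2+\delta^2}<\pi$ there. Let $r\le N$ be the lowest nonzero order in the Taylor expansion of $(\Omega\,{\rm Re}f,\Omega\,{\rm Im}f,\delta)$ at that site. Let $\mathbf b$ be the corresponding coefficient.

If $r=0$, this spectator undergoes a nontrivial rotation even as $\sigma\to0$.

If $r\ge1$, write its interaction-picture perturbation $V(t)$ in oscillator units. Then $\sigma^{-r}V(t')\Psi$ converges in norm, while $V(t)$ is uniformly bounded and tends strongly to zero. Hence $\|V(t)V(t')\Psi\|=o(\sigma^r)$. By Duhamel's formula and dominated convergence, the remainder after the first Dyson term is also $o(\sigma^r)$. The spectator's entanglement infidelity is therefore at least

$$|\mathbf b|^2\,t_g^2\,r!\,W_r\,\sigma^{2r}\,[1+o(1)].$$

The infidelity of the register is at least that of any one qubit, which proves the claim.

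### S3. Gaussian tweezer

With compensated timing, the perturbation is

$$V=-\Omega\frac{\xi^2-\sigma^2}{w_0^2}X+\delta^{(1)}\xi Z .$$

By Wick's theorem, the correlation function of $\xi^2-\sigma^2$ is $2\sigma^4\gamma^2$. This gives the first term of Eq. (12), with

$$W_2=\frac{2\bar n(\bar n+1)+(2\bar n^2+2\bar n+1)\,\sin^2(\omega t_g)/(\omega t_g)^2}{(2\bar n+1)^2}.$$

In the interaction picture, $Z$ becomes $Z\cos2\Omega t+Y\sin2\Omega t$. The gradient therefore contributes

$$\frac23\big(\delta^{(1)}\sigma\big)^2\int_0^{t_g}\!\!\int_0^{t_g}\cos\omega(t-t')\cos2\Omega(t-t')\,dt\,dt'$$

to Eq. (22). At $t_g=\pi/2\Omega$, this is the second term of Eq. (12).

### S4. Optical power

For an angular spectrum $\tilde{\mathbf E}$, the power is

$$P=\frac{c\epsilon_0}{2}\int\frac{d^2k_\perp}{(2\pi)^2}\frac{|\beta|}{k}|\tilde{\mathbf E}|^2 .$$

Using $|d\beta|=s\,ds/|\beta|$, the potentials have spectra of modulus $\pi|a\hat h/\beta|$ and $\pi|b\hat f/\beta|$. The two curl operations in Eq. (17) multiply their squared moduli by $k^2\kappa^2$ and $\beta^2+p^2$, respectively. The sum of the two separate powers is

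$$P=\frac{c\epsilon_0}{4k}\int\!\!\int\frac{dp\,d\beta}{s}\left[k^2\kappa^2|a\hat h|^2+(\beta^2+p^2)|b\hat f|^2\right].\tag{S1}$$

This is finite because $\int d\beta/s$ is bounded uniformly in $|p|\le K$. Interference between the two terms can at most double it. For Eq. (20) with real $f$, the interference term is odd in $p$ and integrates to zero.

For Eq. (13), $K=0.547k$ and $0.800<\beta/k<0.837$. Also $\int|\hat f|^2dp\approx2\pi\times0.82\,d$. We take $\chi$ uniform and approximate $s\approx\kappa$, since $\hat f$ is concentrated at small $p$. This gives $P\approx4.1\times10^3\,c\epsilon_0G^2/k^4$.

A Gaussian beam with the same qubit coupling has peak field approximately $2G/k$. For $w_0=\lambda$, its power is approximately $4\pi^3c\epsilon_0G^2/k^4$. The ratio of the two powers is about 33.

With one objective, the condition $a_1=0$ forces $a$ to change sign across the annulus, whose width is $\Delta\beta$. Taking $\beta a$ linear in $\beta$ gives

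$$\int|\beta a|^2d\beta\approx\frac{12G^2}{(2+k^2/\beta^2)^2\,\Delta\beta^3},$$

and the power ratio rises to about $6\times10^3$.
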